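\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\Leap}{\mathsf{Leap}}
\newcommand{\Chase}{\mathsf{Chase}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\set}[1]{\{#1\}}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Ergodicity is undecidable]{Ergodicity of continued fraction algorithms\\ is undecidable}
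\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite set of nonnegative matrices in $\GL_{n+1}\Zbb$ whose images tile the standard $n$-dimensional simplex determines a continued fraction algorithm and a Gauss-type map $G$. We prove that, in every sufficiently large dimension, it is undecidable whether the algorithm converges almost everywhere, and whether $G$ is ergodic for Lebesgue measure. More precisely, almost everywhere convergence is $\Pi^0_2$-complete, while ergodicity and conservativity are $\Pi^0_2$-hard. Thus every effectively checkable sufficient condition for ergodicity misses some ergodic algorithm, and the same holds for nonergodicity. In the proof, the denominators of the convergents of a random point simulate a counter machine.
\end{abstract}

\thanks{\emph{2020 Math.~Subj.~Class.}: 11J70, 11K55, 37A25, 03D35}

\maketitle

\section{Introduction and Preliminaries}\label{sec1}

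Let $d=n+1\ge2$, and call $0,\ldots,d-1$ the \emph{letters}. We write $\Delta\subset\Rbb^d$ for the simplex spanned by the standard basis $e_0,\ldots,e_{d-1}$, and $\lambda$ for its Lebesgue probability. The monoid $\Sigma_d$ of nonnegative matrices in $\GL_d\Zbb$ acts projectively on $\Delta$, and the images $A[\Delta]$ are the \emph{unimodular} simplexes. A \emph{splitting on $d$ letters} is a finite set $\Acal=\set{A_0,\ldots,A_{m-1}}\subset\Sigma_d$ whose simplexes cover $\Delta$ and have pairwise disjoint interiors. When $m\ge2$ we call it, as in~\cite{panti}, a \emph{simplex-splitting algorithm} in dimension $n$.

The Gauss-type map $G:\Delta\to\Delta$ of $\Acal$ equals $A_a^{-1}$ on $A_a[\Delta]$. Outside of a countable union of hyperplanes, which we discard, the orbit of $x$ visits a well-defined sequence of tiles, whose indices $a_0a_1\ldots$ are the \emph{digits} of $x$. The vertices of $\Delta_t(x)=A_{a_0}\cdots A_{a_{t-1}}[\Delta]$ are the convergents of $x$ at time $t$.

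\begin{definition}
The algorithm $\Acal$ is \emph{contractive} if the simplexes $A_{a_0}\cdots A_{a_{t-1}}[\Delta]$ shrink to a point for every sequence of digits. It is \emph{almost everywhere contractive} if $\Delta_t(x)$ shrinks to $x$ for $\lambda$-almost every $x$. It is \emph{ergodic} if every Borel set $E=G^{-1}E$ has measure $0$ or $1$, and \emph{conservative} if every set of positive measure contains a point that returns to it.
\end{definition}

\begin{remark}\label{rem:basic}\
\begin{enumerate}
\item Almost everywhere contractivity is the classical almost everywhere (weak) convergence. Together with ergodicity, it is the first thing one has to establish for a new algorithm; see~\cite{lagarias,schweiger}.
\item If almost every orbit enters every set of positive measure infinitely often, then $\Acal$ is ergodic and conservative.
\item If a fixed strictly positive matrix occurs infinitely often along a sequence, then the corresponding simplexes shrink to a point. Indeed, that matrix strictly contracts the Hilbert metric, and no element of $\Sigma_d$ expands it~\cite{birkhoff}.
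\item Almost everywhere contractivity holds precisely when, for every rational $\varepsilon>0$, there is $t$ such that the time-$t$ simplexes of diameter greater than $\varepsilon$ have total measure less than $\varepsilon$. The inner condition is decidable, so this is a $\Pi^0_2$ property of $\Acal$.
\end{enumerate}
\end{remark}

\begin{example}\label{ex}
The \emph{Farey-M\"onkemeyer algorithm} on $d$ letters consists of the matrices $M_0,M_1$ that act on row vectors by
\[
(l_0,\ldots,l_{d-1})M_a=(l_a,l_2,\ldots,l_{d-1},l_0+l_1).
\]
It is contractive in every dimension~\cite{monkemeyer}, and $M_1$ has a strictly positive power. On the other hand, the six matrices with columns $e_i,\ e_i+e_j,\ e_i+e_j+e_k$, for $\set{i,j,k}=\set{0,1,2}$, constitute the Poincar\'e algorithm. Nogueira discovered that it fails to converge almost everywhere~\cite{nogueira}.
\end{example}

One would like to look at the matrices and tell which of these two behaviors takes place. Our main result, Theorem~\ref{main}, says that this cannot be done: \emph{in every large enough dimension, almost everywhere contractivity, ergodicity and conservativity are undecidable}.

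We close this section by setting up the probabilistic language of the proof, which goes back to Veech and Kerckhoff~\cite{veech,kerckhoff}; see also~\cite[\S2]{fougeron}. Let $l$ be a row vector with strictly positive entries, the \emph{heights} of the letters. Let $\Pbb_l$ be the law of the projection to $\Delta$ of a vector of independent exponential variables of rates $l_i$. It has density $\prod_i l_i/(lx)^d$ with respect to $\lambda$. Hence all these measures are equivalent, and almost sure statements do not depend on $l$. We say that $l$ is \emph{$\rho$-balanced} if $\max l\le\rho\min l$; in this case the density lies in $[\rho^{-d},\rho^d]$.

A linear change of variables shows that, for $A\in\Sigma_d$,
\begin{equation}\label{eq:vol}
\Pbb_l\bigl(A[\Delta]\bigr)=\prod_i\frac{l_i}{(lA)_i},
\end{equation}
and that, conditionally on $x\in A[\Delta]$, the point $A^{-1}(x)$ has law $\Pbb_{lA}$. The digits of a random point therefore drive a Markov chain $l(0),l(1),\ldots$, in which a \emph{move} replaces $l$ by $lA_a$ with the probability~\eqref{eq:vol}. If $l(0)=(1,\ldots,1)$, then $\Pbb_{l(0)}=\lambda$ and the heights are the denominators of the convergents. Every $A\in\Sigma_d$ dominates a permutation matrix, so the $k$-th smallest height never decreases. The \emph{cost} of a finite or infinite sequence of moves is
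\[
H=\sum_t\frac1{\min l(t)},
\]
summed over the times at which a move is made.

We use L\'evy's zero-one law in the following form. Suppose that an event is determined by the digits and that, almost surely, its conditional probability given the first $t$ digits exceeds a fixed positive number for infinitely many $t$. Then the event has probability $1$. The symbols $c,C$ denote positive constants that may change at each occurrence.

To \emph{compare} two letters $p,q$ is to use the splitting whose two matrices add one of the columns $p,q$ to the other. With probability $l_p/(l_p+l_q)$ the letter $p$ is \emph{increased}, that is, $l_p$ becomes $l_p+l_q$; otherwise $q$ is increased. A \emph{register} is an ordered pair of letters $R=(p,q)$. Its \emph{level} is $\abs R=\log l_p$, and it is \emph{reduced} if $l_q\le l_p\le2l_q$. We define a subroutine.
\begin{quote}
$\Step(R)$: compare $p,q$ repeatedly until $q$ is increased, and then repeatedly until $p$ is increased.
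\end{quote}
Put $\gamma=\pi^2/(6\log2)$, which is twice L\'evy's constant.

\begin{lemma}\label{lem:step}
$\Step(R)$ ends almost surely. Let $(a,b)$ and $(a',b')$ be the heights of $R$ before and after it.
\begin{itemize}
\item[(i)] We have $a+b\le b'\le a'\le2b'$ and $a'\ge2a$. At most $a'/\min(a,b)$ moves are made.
\item[(ii)] For $y\ge1$, the event $a'>y\max(a,b)$ has probability at most $4y^{-1/2}$, and the event $a'\ge y\max(a,b)$ has probability at least $1/(y+1)$.
\item[(iii)] If $R$ is reduced, the level $Z_k$ gained in $k$ consecutive Steps satisfies $\Ebb(Z_k-\gamma k)^2\le Ck$, with $C$ absolute.
\end{itemize}
\end{lemma}
\begin{proof}
Say that $p$ is increased $i$ times in the first phase, and $q$ is increased $j$ times in the second. With $a_1=a+ib$ and $b_1=a_1+b$ we have $b'=b_1+ja_1$ and $a'=a_1+b'$. Moreover
\[
\Pbb(i\ge k)=\frac a{a+kb},\qquad \Pbb(j\ge k\mid i)=\frac{b_1}{b_1+ka_1}.
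\]
This gives termination and (i). For $s\ge1$, each of the events $a_1>s\max(a,b)$ and $b'>sb_1$ has probability at most $1/s$, and outside of them $a'\le4s^2\max(a,b)$. Since $a_1\le b_1$, we also have $\Pbb(b'\ge yb_1)\ge1/(y+1)$. This proves (ii).

Let $Q_k$ be the continued fraction denominators of $\xi=x_p/(x_p+x_q)$. Starting from the heights $(1,1)$, after $k$ Steps the height of $p$ is $Q_{2k-1}+Q_{2k}$. Starting from a reduced register we thus have $Z_k=\log Q_{2k}+O(1)$, and $\xi$ has density at most $4$. Now (iii) follows from the classical fact that, for uniformly distributed $\xi$, the variable $\log Q_k$ has mean $\gamma k/2+O(1)$ and variance $O(k)$; see~\cite{flajolet-vallee}.
\end{proof}

\begin{lemma}\label{lem:monk}
Run the Farey-M\"onkemeyer algorithm on $d\ge2$ letters.
\begin{itemize}
\item[(i)] Almost surely every finite word occurs infinitely often, and the cost is finite.
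\item[(ii)] If the two smallest initial heights lie in $[\theta,\rho\theta]$, then with probability at least $1/2$ the cost is at most $C/\theta$, where $C$ depends only on $d$ and $\rho$.
\end{itemize}
\end{lemma}
\begin{proof}
For the first statement we may start from $(1,\ldots,1)$. The inequalities $l_0\le l_1\le\cdots\le l_{d-1}\le l_0+l_1$ are then preserved, so the heights are $2$-balanced after each digit $1$. By~\eqref{eq:vol} a tail of $0$s has probability zero. Hence any given word has conditional probability bounded below at infinitely many times, and it occurs infinitely often.

To estimate the cost we cut time into \emph{epochs}. At the start of epoch $k$, let $\mu_k\le\mu_k'$ be the two smallest heights, and mark an entry equal to $\mu_k$. The epoch ends with the move that removes the marked entry. That entry travels to position $1$, survives there only under the digit $1$, and from then on survives in position $0$ only under the digit $0$. Thus at most $2^d$ words form an epoch of a given length $s$, and such a word contains $s-d$ or more consecutive moves in which the marked entry stays in position $0$. Any $d-1$ consecutive moves of this kind add $\mu_k$ to all the other heights. With $j=\lfloor\max(s-d,0)/d\rfloor$ we get
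\begin{equation}\label{eq:epoch}
\mu_{k+1}\ge\mu_k'+j\mu_k,\qquad s\le 2d\,\mu_{k+1}/\mu_k .
\end{equation}

Put $Y_k=\mu'_{k+1}/\mu'_k$ and $Y_{-1}=\rho$. If an epoch word gives $Y_k\ge y$, then $\mu'_{k+1}\ge(y\mu_k'\mu_{k+1})^{1/2}$. By~\eqref{eq:vol} its conditional probability is at most
\[
\frac{\mu_k\mu_k'}{\mu_{k+1}\mu_{k+1}'}\le y^{-1/2}\,\frac{\mu_k(\mu_k')^{1/2}}{(\mu_k'+j\mu_k)^{3/2}}.
\]
The last fraction has sum at most $3$ over $j\ge0$, and boundedly many words correspond to each $j$. Hence $\Pbb(Y_k\ge y)\le Cy^{-1/2}$.

By~\eqref{eq:epoch} we have $\mu_k'\le Y_{k-1}\mu_k$, so epoch $k$ costs at most
\[
2d\,\mu_{k+1}/\mu_k^2\le2d\,Y_kY_{k-1}/\mu_k .
\]
Every newly created height is at least twice the current minimum, so $\mu_{k+d}\ge2\mu_k$. Finally, with probability $1-O(B^{-1/2})$ we have $Y_k\le B(k+1)^4$ for all $k\ge0$. This proves (ii) and, letting $B\to\infty$, the finiteness of the cost.
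\end{proof}

\section{Coding by many symbols}\label{sec2}

For two symbols Panti~\cite{panti} has obtained a complete classification: up to symmetry, each dimension has exactly three contractive algorithms. For more symbols, convergence and ergodicity have mostly been settled one algorithm at a time; see the book~\cite{schweiger} and, for a recent instance, \cite{garrity-duke}. General sufficient conditions, modeled on Kerckhoff's treatment of interval exchanges~\cite{kerckhoff}, are due to Chaika and Nogueira~\cite{chaika-nogueira} and to Fougeron~\cite{fougeron}. Fougeron's is a finite condition on a graph, and it covers the Brun, Selmer and Arnoux-Rauzy-Poincar\'e algorithms. It is natural to hope for a refinement of these conditions that is necessary as well as sufficient. The following theorem rules this out.

Let $\varphi_0,\varphi_1,\ldots$ be a standard enumeration of the partial recursive functions.

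\begin{theorem}\label{main}
There is $n_0$ such that, for every $n\ge n_0$, there is a computable sequence $\Acal_0,\Acal_1,\ldots$ of simplex-splitting algorithms in dimension $n$ with the following properties.
\begin{enumerate}
\item If $\varphi_K$ is total, then $\Acal_K$ is almost everywhere contractive, ergodic and conservative.
\item If $\varphi_K$ is not total, then $\Acal_K$ has none of these three properties.
\end{enumerate}
\end{theorem}

The set of indices of total functions is $\Pi^0_2$-complete~\cite{rogers}. In view of Remark~\ref{rem:basic}(4) we obtain the following.

\begin{corollary}
Fix $n\ge n_0$. Among simplex-splitting algorithms in dimension $n$, almost everywhere contractivity is $\Pi^0_2$-complete, while ergodicity and conservativity are $\Pi^0_2$-hard. None of these properties, and none of their negations, is recursively enumerable.
\end{corollary}

In particular, given a recursively axiomatized theory whose statements about these algorithms are true, there is an ergodic algorithm that the theory cannot prove ergodic, and a nonergodic one that it cannot prove nonergodic.

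Counter machines have been used before to show that global properties of dynamical systems are undecidable. The closest results that we know are those of Blondel, Bournez, Koiran, Papadimitriou and Tsitsiklis on piecewise affine maps~\cite{blondel}, and of Gamarnik on constrained random walks~\cite{gamarnik}; see also~\cite{baeumer-kresin}. In~\cite{blondel,gamarnik} the system is designed so as to execute each instruction exactly. We do not have this freedom. Every branch of $G$ is onto, so every word has a positive probability, dictated by~\eqref{eq:vol}, and any instruction may fail. Moreover, $G$ has no internal states in which to store a program.

We deal with the two difficulties separately, by way of an intermediate object. An \emph{automaton} on $d$ letters is a finite set of states, one of which may be \emph{halting}. Each nonhalting state carries a splitting on $d$ letters, possibly $\set I$, and each matrix in that splitting is an arrow pointing to some state. Given an initial state and initial heights, the automaton makes moves with the probabilities~\eqref{eq:vol}, following the arrows until it halts.

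\begin{claim}\label{claim:embed}
Let $n\ge4$, and let $\Gcal$ be an automaton on $n$ letters with at most $(n-2)/2$ nonhalting states. One can effectively construct a simplex-splitting algorithm $\Acal$ in dimension $n$ such that:
\begin{itemize}
\item[(a)] if $\Gcal$ halts almost surely from every state, then $\Acal$ is almost everywhere contractive, ergodic and conservative;
\item[(b)] if, from some state and some heights, $\Gcal$ has positive probability of running forever at finite cost, then $\Acal$ has none of these properties.
\end{itemize}
\end{claim}

\begin{claim}\label{claim:machine}
There are constants $d_0,\sigma,K_0$ such that, for all $n\ge d_0$ and $K\ge K_0$, one can effectively construct an automaton $\Gcal_K$ on $n$ letters, with $\sigma$ nonhalting states, such that:
\begin{itemize}
\item[(a)] if $\varphi_K$ is total, then $\Gcal_K$ halts almost surely from every state;
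\item[(b)] otherwise, from some state and some heights, $\Gcal_K$ has positive probability of running forever at finite cost.
\end{itemize}
\end{claim}

Every index can be effectively replaced by an index at least $K_0$ of the same function. Theorem~\ref{main} therefore follows from the two claims, with $n_0=\max(d_0,2\sigma+2,4)$. We make no attempt to optimize $n_0$.

\section{Proof of Claim~\ref{claim:embed}}\label{sec3}

The state of the automaton will be recorded by the position of one column that never changes, while the other $n$ columns perform the computation. A vertex that persists while the rest of the simplex keeps being subdivided is the source of divergence in the Poincar\'e algorithm~\cite{nogueira}, and also the main obstruction in~\cite[Lemma~3.2]{panti}; here we use it as memory. In this section we call the letters $0,\ldots,n$ of $\Acal$ \emph{positions}, and constants may depend on $\Acal$.

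We first enlarge $\Gcal$ to an automaton $\Hcal$ on $n$ letters whose states are the positions. Choose $\tau$ such that the matrix $M_1^\tau\in\Sigma_n$ is strictly positive.
\begin{itemize}
\item The positions from $3$ onward host the nonhalting states of two disjoint copies of $\Gcal$. The arrows to the halting state are redirected to position $0$.
\item Position $2$ is the \emph{mixing state}. Its splitting consists of all products of $\tau$ factors from $\set{M_0,M_1}$. The arrow $M_1^\tau$ points to $0$, and the others point to $2$.
\item Positions $0$, $1$ and all unused ones are \emph{waiting states}. Each has the single arrow $I$, pointing to itself.
\end{itemize}

Let $\kappa_0=\kappa_1=1$, and $\kappa_s=2$ for $s\ge2$. Let $V_s\in\Sigma_{n+1}$ have column $s$ equal to $e_s$, and column $j$ equal to $e_j+\kappa_se_s$ for $j\ne s$. The simplexes
\[
V_s[\Delta]=\Bigl\{x\in\Delta: x_s\ge\kappa_s\sum_{j\ne s}x_j\Bigr\}
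\]
have disjoint interiors. The algorithm $\Acal$ consists of three kinds of matrices.

\smallskip
\noindent\emph{Vertex matrices.} For each arrow $B$ of $\Hcal$, from $s$ to $s'$, we form a matrix $A(s,B,s')$ as follows. Start from $V_s$, multiply the block of its $n$ columns other than column $s$ on the right by $B$, and then move the column $e_s$ to position $s'$, keeping the others in order. For fixed $s$ these matrices split $V_s[\Delta]$, and for a waiting state we just get $V_s$. If $z$ is the height in position $s$, and $y$ is the vector of the other heights, then $A(s,B,s')$ puts $z$ in position $s'$ and replaces $y$ by $(y+\kappa_sz\mathbf 1)B$, where $\mathbf 1=(1,\ldots,1)$.

\smallskip
\noindent\emph{Face matrices.} Let $J$ be a pair of positions other than $\set{0,1}$, or a triple $\set{0,1,j}$, or the set of all positions. The relative interior of the face spanned by $J$ contains a point outside of $\bigcup_sV_s[\Delta]$: the barycenter will do if $\abs J\ge3$, and for a pair we use the fact that one of the two $\kappa$'s equals $2$. Take a very small unimodular simplex of that face, lying in the relative interior and close to this point; a deep Farey-M\"onkemeyer simplex will do. Let the first $\abs J$ columns of $E_J$ be the primitive integer vectors through its vertices. Let the remaining columns be $e_k+f$, for $k\notin J$, where $f$ is a large multiple of the sum of the first $\abs J$ columns. Then $E_J\in\Sigma_{n+1}$, and we can arrange that the simplexes $E_J[\Delta]$ are disjoint from each other and from all the $V_s[\Delta]$.

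Put $y=\max_{i\in J}l_i$. The first $\abs J$ entries of $lE_J$ lie in $[y,Cy]$, and the entry coming from $k\notin J$ lies in $[l_k+y,l_k+Cy]$. When $J$ is the set of all positions, $E_J$ is strictly positive.

\smallskip
\noindent\emph{Filling matrices.} The closure of the part of $\Delta$ not yet covered is a finite union of rational polytopes with disjoint interiors. Each of these can be effectively subdivided into unimodular simplexes~\cite[\S2.6]{fulton}. We add one matrix for each simplex, ordering its columns arbitrarily.

\smallskip
This completes the definition of $\Acal$. Since $V_s[\Delta]$ is a neighborhood of $e_s$, the only matrices of $\Acal$ having $e_s$ as a column are the $A(s,B,s')$. Place a \emph{token} in position $s$. We say that it \emph{survives} the next move if the matrix used is some $A(s,B,s')$; in that case it goes to position $s'$, and its height is unchanged. Otherwise it \emph{dies}. While it survives, the token traces a path in $\Hcal$.

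\begin{lemma}\label{lem:token}
Let the token have position $s$ and height $z$, and let $y$ be the vector of the other heights. Let $w$ be a finite path in $\Hcal$ starting at $s$. Let $p(w)$ and $H(w)$ be its probability and cost when $\Hcal$ runs from the heights $y$. Then the probability that the token traces $w$ lies between $e^{-2nzH(w)}p(w)$ and $p(w)$.
\end{lemma}
\begin{proof}
Let $y(t)$ be the heights of $\Hcal$ along $w$, and $\tilde y(t)$ the heights of the positions other than the token's in $\Acal$. Since $\kappa_sz\mathbf 1\le2z\,y(t)/\min y(t)$, induction gives, entrywise,
\[
y(t)\le\tilde y(t)\le y(t)\prod_{u<t}\Bigl(1+\frac{2z}{\min y(u)}\Bigr)\le e^{2zH(w)}y(t).
\]
By~\eqref{eq:vol}, the two probabilities are $\prod_iy_i/\tilde y_i(t)$ and $\prod_iy_i/y_i(t)$, with $t$ the length of $w$.
\end{proof}

We can now prove (b). For some $H_0$, the automaton $\Gcal$ runs forever at cost at most $H_0$ with probability $p>0$. Put the token on the initial state, in either copy of $\Gcal$. By Lemma~\ref{lem:token}, for every $t$ it survives $t$ moves within that copy with probability at least $e^{-2nzH_0}p$. Hence, for $i=1,2$, the set $X_i$ of points whose digits trace an infinite path in the $i$-th copy has positive measure.

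For $x\in X_i$ a fixed vertex of $\Delta$ belongs to every $\Delta_t(x)$, so $\Acal$ is not almost everywhere contractive. The sets $X_1,X_2$ are disjoint and forward invariant. Hence the sets $\bigcup_tG^{-t}X_i$ are disjoint and invariant, and $\Acal$ is not ergodic. Finally, if $E$ is a face matrix, then $E[X_1]$ has positive measure and none of its points returns to it.

For (a) we must show that the heights cannot drift apart forever, however unbalanced they are at the start.

\begin{lemma}\label{lem:return}
Assume that $\Gcal$ halts almost surely from every state. There are $\rho$ and $p>0$ such that, from any initial heights, with probability at least $p$ the heights of $\Acal$ become $\rho$-balanced at some later time.
\end{lemma}
\begin{proof}
We go through four stages. Each succeeds with conditional probability at least $c$, where neither $c$ nor $C$ depends on the heights.

\smallskip
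\noindent\emph{Stage 1: we reach $l_0,l_1\le C\min l$.} Place a token on a smallest height $z$; that height remains smallest while the token survives. By our assumption and Lemma~\ref{lem:monk}(i), $\Hcal$ almost surely reaches a waiting state. In a waiting state $s$ the probability of $V_s^t$ tends to $0$. By the upper bound in Lemma~\ref{lem:token}, the token dies almost surely.

Suppose that at some moment the token is in position $i$, and that the smallest of the other heights is $y$, in position $j$. By~\eqref{eq:vol} the token dies at the next move with probability at most $2nz/y$. Call \emph{good} the matrix $E_{\set{i,j}}$ if $\set{i,j}\ne\set{0,1}$, and the matrix $V_j$ otherwise. The good matrix kills the token and has probability at least $cz/y$. After it all heights are at least $y$, and $l_0,l_1\le Cy$. Summing over time, the token is killed by a good matrix with probability at least $c/(2n)$.

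\smallskip
\noindent\emph{Stage 2: we reach $l_0,l_1,l_j\le C\min l$ for some $j\ge2$.} Let $\theta=\min_{k\ge2}l_k$, attained at $j$. On the positions $0,1$, the matrices $V_0,V_1$ act as the two outcomes of a comparison. If a word in $V_0,V_1$ increases $l_0+l_1$ by $\delta$, then it increases every other height by $\delta$. Its probability is therefore that of the corresponding sequence of comparisons, multiplied by $\prod_{k\ge2}l_k/(l_k+\delta)$.

Consider the sequences that compare $0,1$ until $\max(l_0,l_1)\ge\theta$, and then perform $\Step(0,1)$. By Lemma~\ref{lem:step}, those that end with $l_0,l_1\in[\theta,C\theta]$ have total probability at least $1/2$. For them $\delta\le C\theta$, so the corresponding words in $V_0,V_1$ have total probability at least $c$. After any of these words all heights are at least $\theta$, and $l_0,l_1,l_j\le C\theta$.

\smallskip
\noindent\emph{Stage 3: we reach a vector whose entries other than $l_0$ are $C$-balanced and at least $l_0$.} With probability at least $c$ the next matrix is $E_{\set{0,1,j}}$. Then all heights are at least $\theta$, and $l_0,l_1,l_2\le C\theta$. Place a token in position $2$, the mixing state. Its height is $z\le C\theta$, and the two smallest of the other heights lie in $[\theta,C\theta]$.

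Almost surely the Farey-M\"onkemeyer algorithm produces the word $1^{2\tau}$, and hence the block $1^\tau$ starting at a multiple of $\tau$. By Lemma~\ref{lem:monk}(ii), with probability at least $1/2$ the automaton $\Hcal$ thus reaches state $0$ at cost at most $C/\theta$. By Lemma~\ref{lem:token} the token arrives in position $0$ with probability at least $c$. The last arrow it has followed is strictly positive, so the other heights are now $C$-balanced and at least $z$.

\smallskip
\noindent\emph{Stage 4: we reach a balanced vector.} The token is in position $0$, and the other heights lie in $[y,Cy]$, with $y\ge z$ the smallest of them. It survives $t=\lceil y/z\rceil$ moves with probability at most $y/(y+tz)\le1/2$. Suppose that it dies in one of these moves. Just before that move all heights are at most $(C+2)y$. The fatal matrix does not have $e_0$ as a column, so each of its columns has a nonzero entry outside of row $0$. The resulting heights are all at least $y$, and at most a constant times $y$.
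\end{proof}

By Lemma~\ref{lem:return} and L\'evy's law, the heights are almost surely $\rho$-balanced infinitely often. At each such time the strictly positive face matrix has probability at least $c$, so it occurs infinitely often. By Remark~\ref{rem:basic}(3), $\Acal$ is almost everywhere contractive. In particular, the digits generate the Borel sets modulo null sets.

Let $\lambda(E)>0$, fix $u$, and consider the event that $G^tx\in E$ for some $t\ge u$. At each balanced time $t\ge u$, its conditional probability is at least $\rho^{-n-1}\lambda(E)$. It therefore has probability $1$. Remark~\ref{rem:basic}(2) completes the proof of Claim~\ref{claim:embed}.

\section{Proof of Claim~\ref{claim:machine}}\label{sec4}

A \emph{counter program} has finitely many counters $c_1,\ldots,c_r$, with values in $\Zbb_{\ge0}$, and finitely many labeled instructions. Besides \emph{halt}, the instructions are of three types, each followed by a jump.
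\begin{itemize}
\item \emph{Increment $i$}: add $1$ to $c_i$.
\item \emph{Test $i$}: if $c_i>0$, subtract $1$ from it and jump to one label; otherwise jump to another.
\item \emph{Load $i$}: set $c_i$ to the value of a parameter $K$.
\end{itemize}
A \emph{configuration} is a label together with values for the counters. Early errors can leave our simulation in any configuration, so we need a program that is insensitive to where it starts. The clocking trick in the next lemma is standard; compare~\cite{kurtz-simon}.

\begin{lemma}\label{lem:program}
There is a program $U$ that, with parameter $K$, halts from every configuration if and only if $\varphi_K$ is total.
\end{lemma}
\begin{proof}
There is a program $W$ without loads that, started with $K$ and $k$ in its first two counters and $0$ in the others, halts precisely when $\varphi_K(k)$ is defined~\cite{minsky}. Add counters $k,b,f$ and a scratch counter, and let $U$ be the following loop.
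\begin{enumerate}
\item Empty all counters except $k$ and $b$.
\item Load the first counter of $W$, and increment $b$. Using the scratch counter, copy $k$ to the second counter of $W$, and copy $b$ to $f$.
\item Run $W$, testing $f$ before each instruction. If $f$ is zero, return to (1). If $W$ halts, halt.
\end{enumerate}
Each inner loop decrements a counter that it never increments. Hence, from any configuration, $U$ halts or arrives at the start of (1). From then on it runs $W$ on one fixed input $(K,k)$, for longer and longer times. Every value of $k$ is possible.
\end{proof}

Fix $U$, with $r$ counters. Constants may now depend on $K$, unless they are called absolute. We will store numbers as differences of levels, and move them around with two further subroutines. Compute an integer $N$ with $\abs{\log N-4^{K+1}\gamma}\le1$.
\begin{quote}
$\Leap(R)$: in a single move, apply to $R$ the splitting on two letters obtained by iterating the comparison until some column of the product has sum at least $N$; then perform $\Step(R)$.
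\end{quote}
This splitting is finite, and it is the only part of $\Gcal_K$ that depends on $K$. Each of its matrices has largest column sum in $[N,2N)$. By Lemma~\ref{lem:step}, a Leap on a reduced register raises the level by $\log N+\xi$, where $\xi\ge-\log2$ and $\Ebb e^{\xi/4}$ is bounded by an absolute constant. By Markov's inequality there is an absolute $C_0$ such that, except with probability $e^{-k}$,
\begin{equation}\label{eq:leap}
\text{$k$ consecutive Leaps gain between $k(\log N-C_0)$ and $k(\log N+C_0)$.}
\end{equation}

Let $R=(p,q)$ and $R'=(p',q')$ be disjoint registers. A list of \emph{outputs} assigns to some further disjoint registers either a number $m\le32$ of Steps, or one Leap.
\begin{quote}
$\Chase(R,R')$: perform $\Step(R)$, perform the outputs, and compare $p$ with $p'$. Repeat all this until the comparison increases $p$. Then perform $\Step(R)$ and $\Step(R')$.
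\end{quote}

\begin{lemma}\label{lem:chase}
$\Chase(R,R')$ ends almost surely, and leaves all the registers involved reduced. Assume that they are reduced at the start, and let $g=\abs{R'}-\abs R$ and $h=\max(\abs R,\abs{R'})$ at that time.
\begin{itemize}
\item[(i)] At the end $\abs R\ge h$. For $x\ge0$, both $\abs R$ and $\abs{R'}$ end at most $h+x$, except with probability $Ce^{-cx}$.
\item[(ii)] Except with probability $Ce^{-c\abs g}$, the loop is executed more than once if $g>0$, and exactly once if $g<0$.
\item[(iii)] Let $g$ be large and $K\ge K_0$, a suitable absolute constant. Except with probability $Cg^{-1/3}$, an output register assigned $m$ Steps gains $mg+O(g^{2/3})$, and one assigned a Leap gains $4^{K+1}g$ up to a relative error of at most $1/20$.
\item[(iv)] If $D\ge\max(g,2)$, then at most $CD^5$ moves are made, except with probability $C/D$.
\end{itemize}
\end{lemma}
\begin{proof}
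Comparisons that increase $p'$ affect neither $R$ nor the outputs. We may thus draw in advance independent infinite sequences of Steps, or of Leaps, for these registers. Let $h_k$ be the height of $p$ after $k$ Steps, so that $h_{k+1}\ge2h_k$. Let $h'$ be the initial height of $p'$, and $\nu$ the number of iterations. Conditionally on the sequences drawn, the probabilities of the successive comparisons telescope:
\begin{equation}\label{eq:nu}
\Pbb(\nu>k)=\frac{h'}{h'+h_1+\cdots+h_k}\le\frac{h'}{h_k},\qquad \Pbb(\nu\le k)\le\frac{2h_k}{h'} .
\end{equation}
In particular the loop ends almost surely. When it does,
\begin{equation}\label{eq:end}
l_p=h'+h_1+\cdots+h_\nu\le h'+2h_\nu,\qquad l_{p'}=l_p-h_\nu .
\end{equation}

(i) The lower bound follows from~\eqref{eq:end}. Put $u_k=h_ke^{-h}$, so that $u_0\le1$. Given $h_0,\ldots,h_k$, the probability that $\nu>k$ is at most $\min(1,u_k^{-1})$. Applying Lemma~\ref{lem:step}(ii) to the next Step we get
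\[
\Pbb(u_\nu>y)\le\sum_{k\ge0}\Ebb\Bigl[\min(1,u_k^{-1})\cdot4(u_k/y)^{1/2}\Bigr]\le Cy^{-1/2},
\]
because $u_k$ at least doubles with each $k$. We conclude by~\eqref{eq:end}, and by Lemma~\ref{lem:step}(ii) for the two closing Steps.

(ii) Use~\eqref{eq:nu} with $k=1$. If $g<0$, then $\Pbb(\nu>1)\le e^g$. If $g>0$, then $h_1\le e^{g/2}h_0$ except with probability $4e^{-g/4}$, and in that case $\nu=1$ has conditional probability at most $2e^{-g/2}$.

(iii) Let $k_\pm$ be integers nearest to $(g\pm g^{2/3})/\gamma$. By Lemma~\ref{lem:step}(iii) and Chebyshev's inequality, except with probability $Cg^{-1/3}$ we have
\[
\log(h_{k_-}/h')\le-g^{2/3}/2,\qquad\log(h_{k_+}/h')\ge g^{2/3}/2 .
\]
By~\eqref{eq:nu} we then have $k_-<\nu\le k_+$, except with probability $Ce^{-g^{2/3}/2}$. An output register assigned $m$ Steps thus gains between $Z_{mk_-}$ and $Z_{mk_+}$. Again by Chebyshev's inequality, both are $mg+O(g^{2/3})$ except with probability $Cg^{-1/3}$. For Leaps we use~\eqref{eq:leap} with $k=k_\pm$, and choose $K_0$ so that $C_0+1\le4^{K_0+1}\gamma/40$.

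(iv) Except with probability $Ce^{-cD}$ we have $u_\nu\le e^D$, and hence $\nu\le3D$. The Steps inside the loop start from $C$-balanced registers. By~\eqref{eq:nu}, except with probability $3/D$ we have both $h_\nu\ge h'/D$ and $h_1+\cdots+h_{\nu-1}\le Dh'$. By~\eqref{eq:end}, the two closing Steps then start from $CD$-balanced registers. By Lemma~\ref{lem:step}, a Step from a $\rho$-balanced register makes at most $\rho D^4$ moves, except with probability $4D^{-2}$. A union bound concludes the proof.
\end{proof}

A \emph{variable} $v$ is a pair of disjoint registers $v^-,v^+$, and its \emph{value} is $[v]=\abs{v^+}-\abs{v^-}$. To \emph{drain} $v$ is to perform $\Chase(v^-,v^+)$ with specified outputs. By Lemma~\ref{lem:chase}(iii), this adds approximate multiples of $[v]$ to the levels of the output registers. To \emph{clear} $v$ is to perform $\Chase(v^-,v^+)$ and then $\Chase(v^+,v^-)$, with no outputs. If the registers are reduced, with larger level $h$, then by Lemma~\ref{lem:chase}(i)
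\begin{equation}\label{eq:clear}
\text{clearing leaves both levels in $[h,h+2x]$, except with probability $Ce^{-cx}$.}
\end{equation}
This holds whatever the previous value of $v$.

We use the variables $v_0,\ldots,v_r$, their copies $w_0,\ldots,w_r$, and a test variable $v_*$, on disjoint letters. Put $d_0=4(2r+3)+2$. The value $[v_0]$ is the unit of measure. When all the values $[v_k]$ are positive, the \emph{reading} of counter $k\ge1$ is
\[
\hat c_k=\frac12+\log_4\frac{[v_k]}{[v_0]} .
\]
The automaton $\Gcal_K$ halts when it comes to the instruction \emph{halt}. It executes any other instruction of $U$, concerning counter $i$, by the following \emph{round}.
\begin{enumerate}
\item Clear $w_0,\ldots,w_r$ and $v_*$.
\item For $k=0,\ldots,r$, drain $v_k$, with one Step on $w_k^+$ as output. For $k=0$ add one Step on $v_*^-$, and for $k=i$ add one Step on $v_*^+$.
\item Drain $v_*$, with no outputs. The \emph{answer} is ``zero'' if the loop is executed only once, and ``positive'' otherwise.
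\item Clear $v_0,\ldots,v_r$.
\item For $k=0,\ldots,r$, drain $w_k$. For $k\ne i$ the output is $8$ Steps on $v_k^+$. The register $v_i^+$ receives:
\begin{itemize}
\item for an increment, $32$ Steps as output of $w_i$;
\item for a test answered ``positive'', $2$ Steps as output of $w_i$;
\item for a test answered ``zero'', $4$ Steps as an additional output of $w_0$;
\item for a load, one Leap as an additional output of $w_0$.
\end{itemize}
In the last two cases $w_i$ is drained with no outputs.
\item Jump to the next label, according to the answer if the instruction is a test.
\end{enumerate}

At least two of the $n$ letters are still unused. At every move we also apply to them one move of the Farey-M\"onkemeyer algorithm, taking block-diagonal products of the two splittings. By~\eqref{eq:vol} these letters evolve independently of the others, and the arrows ignore them. A state of $\Gcal_K$ need only record a label of $U$, a point in the above routine, and the answer. The number $\sigma$ of nonhalting states is therefore independent of $K$ and $n$.

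From any state and any heights, the current round ends almost surely. After one complete round, all registers are reduced at the start of every later Chase.

\begin{lemma}\label{lem:round}
There are $C_1$ and $a_*$ as follows. Let a round start with reduced registers, and with $a=\min_k[v_k]\ge a_*$. Put $\varepsilon=C_1a^{-1/3}$. Then, with probability at least $1-\varepsilon$, the round is \emph{accurate}, which means the following.
\begin{itemize}
\item[(i)] The answer is ``zero'' if $\hat c_i\le1/4$, and ``positive'' if $\hat c_i\ge3/4$.
\item[(ii)] Up to an error $\varepsilon$, the readings $\hat c_k$ with $k\ne i$ are unchanged, while $\hat c_i$ is increased by $1$, decreased by $1$, or set to $0$, in the first three cases of (5) respectively. A load sets $\hat c_i$ within $1/8$ of $K$.
\item[(iii)] The unit $[v_0]$ is multiplied by a factor within $\varepsilon$ of $8$, and $\min_k[v_k]$ becomes at least $3a/2$.
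\item[(iv)] In every variable some register gains at least $a/2$, and the largest level grows by at most $C_1\max_k[v_k]$.
\end{itemize}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:chase}(i) with $x=a^{2/3}$ to every Chase, and Lemma~\ref{lem:chase}(iii) to every Chase that has outputs. Write $b_k$ for the initial value of $v_k$. Except with probability $Ca^{-1/3}$, after (2) we have
\[
[w_k]=b_k+O(b_k^{2/3}),\qquad[v_*]=b_i-b_0+O(b_i^{2/3}+b_0^{2/3}).
\]
If $\hat c_i\le1/4$, then $b_i\le b_0/\sqrt2$ and $[v_*]\le-a/5$. If $\hat c_i\ge3/4$, then $b_i\ge\sqrt2\,b_0$ and $[v_*]\ge a/5$. So (i) follows from Lemma~\ref{lem:chase}(ii).

After (5), up to relative errors $O(a^{-1/3})$, we have $[v_k]=8b_k$ for $k\ne i$, while $[v_i]$ is $32b_i$, $2b_i$ or $4b_0$ in the first three cases. For a load it is $4^{K+1}b_0$, with an additional relative error of at most $1/20$. This gives (ii) and (iii). Finally, in (2) and (5) the registers $w_k^+$, $v_*^-$ and $v_k^+$ gain at least $a/2$. Every output gains at most $C\max_kb_k$, and a Chase raises the larger of its own two levels by at most $x$. This gives (iv).
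\end{proof}

Increase $a_*$ so that $\sum_{j\ge0}C_1\bigl((3/2)^ja_*\bigr)^{-1/3}\le1/8$, and call a round \emph{well started} if it satisfies the hypothesis of Lemma~\ref{lem:round}. From a well-started round, with probability at least $1/2$ all rounds are accurate until the automaton halts, if it ever does. The errors $\varepsilon$ then add up to at most $1/8$.

Suppose that in such a run $\hat c_k$ is at some moment set to an integer $c_k\ge0$, up to an error of at most $1/8$ for a load, or $\varepsilon$ otherwise. By Lemma~\ref{lem:round}(i,ii) and induction, from then on $\hat c_k$ stays within $1/4$ of the value that the executed instructions give to $c_k$, and every test of that counter is answered correctly. We say that the counter is \emph{tracked}.

\smallskip
\noindent\emph{Proof of Claim~\ref{claim:machine}(a).} Let $\varphi_K$ be total. We first show that there is no infinite run of accurate rounds from a well-started one. Suppose that there is. A counter is tracked as soon as it is loaded, or a test of it is answered ``zero''. Choose a time by which this has happened to every counter to which it ever happens.

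To each of the other counters assign, at that time, an integer value $c_k\ge\max(\hat c_k,0)+1$. From then on $c_k$ and $\hat c_k$ undergo the same changes, up to a total error of $1/8$, so $c_k\ge\hat c_k+7/8$. All tests of such a counter are answered ``positive'', which requires $\hat c_k>1/4$. Thus $c_k>0$ at every test, and these answers are correct too. We have obtained an infinite computation of $U$, contrary to Lemma~\ref{lem:program}.

Now consider any round that starts with reduced registers, with arbitrary values. By~\eqref{eq:clear} there is a constant $x_0$ such that each clearing in (4) leaves $[v_k]\ge-x_0$ with conditional probability at least $1/2$. In (5) the register $v_k^-$ is untouched, while $v_k^+$ receives at least one Step. By Lemma~\ref{lem:step}(ii), that Step gains at least $a_*+x_0$ with conditional probability at least $c$. Hence, with probability at least some $p>0$ independent of the heights, either the automaton halts after this round or the next round is well started.

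By the previous paragraphs, the conditional probability of eventually halting is at least $p/2$ at the start of every round with reduced registers. By L\'evy's law $\Gcal_K$ halts almost surely.

\smallskip
\noindent\emph{Proof of Claim~\ref{claim:machine}(b).} Let $\varphi_K$ not be total, and choose a configuration, with counters $c_k$, from which $U$ never halts. Start $\Gcal_K$ at the beginning of the round for its label. Choose heights such that all registers are reduced, all levels are nonnegative, and
\[
[v_0]=2a_*,\qquad[v_k]=4^{c_k-1/2}[v_0]\quad(k\ge1).
\]
The first round is well started, and all counters are tracked. Let $X$ be the event that all rounds are accurate. It has probability at least $1/2$, and on $X$ the automaton follows $U$ and never halts. It remains to show that the cost is almost surely finite on $X$.

On $X$, at the start of round $j$ we have $[v_0]\le C8^j$ and $\hat c_k\le C+j$. Hence all the values $[v_k]$ are at most $C32^j$, and by Lemma~\ref{lem:round}(iv) so are all levels during that round. Apply Lemma~\ref{lem:chase}(iv), with $D=\max(g,2^{j+1})$, to each Chase of round $j$. The exceptional probabilities are summable. So, almost surely on $X$, round $j$ makes at most $C32^{5j}$ moves for all large $j$.

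By Lemma~\ref{lem:round}(iii,iv), after round $j$ every variable has a register of level at least $(3/2)^ja_*/2$. Every variable is cleared in round $j+1$, and this lifts both of its registers to that level. Hence, for large $j$, the letters belonging to the variables contribute to the cost of round $j+2$ at most
\[
C\,32^{5j}\exp\bigl(-(3/2)^ja_*/2\bigr),
\]
which is summable. The contribution of the remaining letters is almost surely finite by Lemma~\ref{lem:monk}(i). This proves Claim~\ref{claim:machine}, and with it Theorem~\ref{main}.\qed

\begin{remark}\
\begin{enumerate}
\item Almost everywhere convergence is also $\Pi^0_2$-hard for the simplicial systems of~\cite{fougeron}, on a fixed alphabet. Indeed, $\Gcal_K$ can be rewritten with comparisons only, by unfolding each move into a finite tree and storing the permutations of letters in the states. Replace its halting state by the mixing state of Section~\ref{sec3}, rewritten likewise, and let the arrow $M_1^\tau$ lead back into $\Gcal_K$. If $\varphi_K$ is total, then almost surely $M_1^\tau$ occurs infinitely often, and the simplexes shrink to a point. If not, then with positive probability letters from different variables are never compared, and the simplexes do not shrink.
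\item Theorem~\ref{main} concerns almost every point. None of the algorithms $\Acal_K$ is contractive along every sequence, since the loops at the mixing state satisfy the hypotheses of~\cite[Lemma~3.2]{panti}. We do not know whether contractivity along every sequence is decidable, nor what the least possible value of $n_0$ is.
\end{enumerate}
\end{remark}

\end{document}
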